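# Braided-enriched monoidal categories without duals or adjoints, and the structure of oplax central functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morrison and Penneys classified the rigid $V$-monoidal categories for which $C(\mathbf 1\to-)$ has a left adjoint by braided oplax functors $V\to Z(T)$. We remove both hypotheses and determine exactly when the Drinfeld centre suffices. In particular, we show that the known extension to closed categories needs the lax centre. For $V$ braided fusion and $T$ any tensor category, we also determine the structure of the oplax functors that occur: the enriched category splits uniquely into a nilpotent ideal and an explicit part built from an étale algebra in $V$.

## 1. Results

### Conventions

Let $V$ be a monoidal category with braiding $\beta$. As in [MP], $V$-monoidal categories are strict, coherence isomorphisms are suppressed, and juxtaposition of objects is tensor product. We write $f;g$ for "$f$, then $g$".

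Let $T$ be a small strict monoidal category. An *enrichment* of $T$ is a $V$-monoidal category $C$ with the same objects, whose underlying monoidal category is identified with $T$. Enrichments form a category $\mathrm{Enr}_V(T)$, whose morphisms are the strict monoidal $V$-functors inducing the identity on $T$. Put $\mathrm{Tr}=C(\mathbf 1\to-):T\to V$.

An oplax monoidal functor $(F,\mu)$ is *normal* if $F(\mathbf 1)\to\mathbf 1$ is invertible. This is the standing assumption called "strongly unital" in [MPP].

### Previous results

* Morrison and Penneys [MP, Theorem 1.1] showed that rigid $C$ for which $\mathrm{Tr}$ has a left adjoint correspond to normal braided oplax functors $V\to Z(T)$, with $T$ rigid, whose composite to $T$ has a right adjoint. They asked what the enriched categories look like when this functor is not strong.
* Morrison, Penneys and Plavnik [MPP, Theorems 1.1, 1.2] state the same correspondence with "rigid" weakened to *closed*, meaning that each $a\otimes-$ has a right $V$-adjoint. They also match strong functors with tensored categories.
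* Dell [De] and Kong, Yuan, Zhang and Zheng [KYZZ] gave 2-categorical versions. The latter also treat monoidal structures on enriched categories that come from oplax module categories.

All of these correspondences require a left adjoint of $\mathrm{Tr}$. The completions in [MPP] and [RZ] do not, but they replace $T$ by a larger category.

### The target category

A *Tambara module* [Ta, PS] is a functor $P:T^{op}\times T\to\mathrm{Set}$ with whiskering maps $P(a,b)\to P(xay,xby)$, $p\mapsto xpy$. For $p\in P(a,b)$ and morphisms $f$, $g$ and $s:x\to x'$ of $T$, these satisfy:

* **(T1)** $\mathbf 1p\mathbf 1=p$ and $x(x'py')y=(xx')p(y'y)$;
* **(T2)** $x(f;p;g)y=xfy\,;xpy\,;xgy$;
* **(T3)** $sa\,;x'p=xp\,;sb$ and $as\,;px'=px\,;bs$.

Tambara modules form a monoidal category with unit $\mathrm{Hom}_T$ and product $(P\diamond Q)(a,c)=\int^bP(a,b)\times Q(b,c)$, whiskered diagonally. Let $\mathfrak Z(T)$ be its opposite category.

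An oplax functor $F:V\to\mathfrak Z(T)$ consists of modules $P_v=F(v)$, contravariant in $v$, with an associative unital product $P_u\diamond P_v\to P_{uv}$, which we write $p;q$. Call $F$ *braided* if
$$aq\,;pd=\beta_{v,u}^*(pc\,;bq)\qquad\text{for all }p\in P_u(a,b),\ q\in P_v(c,d).\tag{1}$$

**Theorem A.** *For every $V$ and $T$, the formula $F(v)(a,b)=V(v,C(a\to b))$ gives an anti-equivalence between $\mathrm{Enr}_V(T)$ and the category of normal braided oplax functors $F:V\to\mathfrak Z(T)$ for which each presheaf $v\mapsto F(v)(a,b)$ is representable. Every object of $\mathfrak Z(T)$ occurs as some $F(v)$, for a suitable $V$.*

### When a centre suffices

Let $\check T=[T,\mathrm{Set}]^{op}$ with Day convolution. It contains $T$ as a full monoidal subcategory.

The *lax centre* $Z_\ell$ is defined like the Drinfeld centre, but its half-braidings $e_y:yX\to Xy$ need not be invertible. They are natural and satisfy $e_{\mathbf 1}=\mathrm{id}$ and $e_{xy}=(x\otimes e_y);(e_x\otimes y)$.

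Call a Tambara module *left regular* if the maps $\lambda$ below are bijective, and *right regular* if the maps $\rho$ are:
$$\lambda:\int^cP(\mathbf 1,c)\times T(ac,b)\to P(a,b),\quad (p,f)\mapsto ap;f,$$
$$\rho:\int^cP(\mathbf 1,c)\times T(ca,b)\to P(a,b),\quad (p,f)\mapsto pa;f.$$
An enrichment is left or right regular if all its modules $P_v$ are.

**Theorem B.** *The categories $Z(T)$, $Z_\ell(T)$, $Z(\check T)$ and $Z_\ell(\check T)$ embed fully and monoidally in $\mathfrak Z(T)$. On them, (1) is the usual braided condition. Under Theorem A:*

1. *$F$ lands in $Z_\ell(\check T)$ if and only if $C$ is left regular, and in $Z(\check T)$ if and only if $C$ is left and right regular. It lands in $Z_\ell(T)$, respectively $Z(T)$, if and only if in addition $\mathrm{Tr}$ has a left adjoint.*
2. *If $T$ is rigid, all enrichments of $T$ are classified by the normal braided oplax functors $F:V\to Z(\check T)$ with $\check T(F(-),b)$ representable for each $b\in T$.*
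3. *If $T$ is closed, its closed enrichments are classified in the same way with $Z_\ell(\check T)$ in place of $Z(\check T)$. Those for which $\mathrm{Tr}$ has a left adjoint correspond to the functors $V\to Z_\ell(T)$ whose composite to $T$ has a right adjoint.*
4. *In part 3, $Z_\ell(T)$ cannot be replaced by $Z(T)$, even for tensored $C$, and even for $V=\mathrm{sVec}$.*

The theorem of [MP] is the case of part 2 in which $F$ takes representable values. Part 4 shows that [MPP, Theorems 1.1, 1.2], with $Z(T)$ the usual Drinfeld centre, need the correction in part 3. Theorems A and B never use $\beta^{-1}$, so they also hold for lax braided $V$, a generalization suggested in [MP, §1.2].

### The structure of the oplax functors

Let $k$ be algebraically closed of characteristic zero. A *tensor category* is a locally finite $k$-linear abelian rigid monoidal category with $\mathrm{End}(\mathbf 1)=k$. It need not be finite or semisimple. Fusion subcategories are understood to be closed under subquotients.

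Let $V$ be a braided fusion category and $B$ a braided tensor category. Choose:

* a connected étale algebra $A\in V$;
* a fusion subcategory $W$ of the category $V_A^0\subset V_A$ of local $A$-modules;
* a braided equivalence $\varphi$ from $W$ onto a fusion subcategory of $B$.

The forgetful functor $U:W\to V$ is braided lax monoidal. Its left adjoint $U^L$ sends $v$ to the largest summand of the free module $vA$ that lies in $W$. So $v\mapsto\varphi(U^Lv)$ is a normal braided oplax functor. We call it *standard*. For $B=Z(T)$ we also call the corresponding enrichment standard.

**Theorem C.** *Let $V$ be a braided fusion category. Let $C$ be a $V$-monoidal category whose underlying $k$-linear category $T$ is a tensor category. Assume $\mathrm{Tr}$ has a left adjoint, which is automatic if $T$ is fusion. Then there is a unique decomposition*
$$C(a\to b)=C_{\rm st}(a\to b)\oplus N(a\to b)$$
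*in which $C_{\rm st}$ is a $V$-monoidal subcategory that is a standard enrichment of $T$, and $N$ is an ideal for composition and tensor product. The ideal $N$ is nilpotent. The functor $V\to Z(T)$ is strong if and only if $N=0$ and $W=V_A$.*

This answers the question of [MP] over a fusion base, and identifies the only two sources of oplaxness.

Theorem A is formal once the target is identified. It uses the graded viewpoint of Wood [Wo], and (1) is a graded form of the commutativity studied in [GL]. Theorem B rests on an extension of a result of Tambara and Pastro–Street to non-closed $T$. Theorem C uses two results about finite categories, from [CSZ] and [DNO]. The new work there is to prove nilpotence, finiteness and splitting when $T$ is neither finite nor semisimple.

## 2. Proof of Theorem A

For a $V$-monoidal category $C$, put $P_v(a,b)=V(v,C(a\to b))$, and say that its elements have *degree* $v$.

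By Yoneda, a $V$-monoidal category is the same as a monoid of objects and representable presheaves $v\mapsto P_v(a,b)$, with identities of degree $\mathbf 1$ and operations $p;q$ and $p\otimes q$. The operations multiply degrees and are natural in the degrees. They are associative and unital, satisfy $1_a\otimes1_b=1_{ab}$, and obey the braided interchange law
$$(p\otimes q);(r\otimes s)=(1_u\otimes\beta_{v,w}\otimes1_t)^*\big((p;r)\otimes(q;s)\big),\tag{2}$$
where $p,q,r,s$ have degrees $u,v,w,t$.

**From $C$ to $F$.** Put $xpy=1_x\otimes p\otimes1_y$. Then (T1) holds. Since $\beta_{\mathbf 1,v}=\beta_{v,\mathbf 1}=\mathrm{id}$, inserting identities in (2) gives
$$x(p;q)y=xpy\,;xqy,\qquad p\otimes q=pc\,;bq,\tag{3}$$
for $p,q$ of the appropriate types. It also gives (1). The first equation in (3) implies (T2), and (T3) is (1) with one factor of degree $\mathbf 1$.

So each $P_v$ is a Tambara module, and composition gives module maps $P_u\diamond P_v\to P_{uv}$. These form a normal braided oplax functor.

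**From $F$ to $C$.** Identify $P_{\mathbf 1}$ with $\mathrm{Hom}_T$. The product is associative and unital. It satisfies the first equation in (3) because it is a map of Tambara modules. Define $\otimes$ by the second equation in (3).

Then $1_x\otimes p=xp$ and $p\otimes1_y=py$, which gives the unit axioms. For $p\in P_u(a,b)$, $q\in P_v(c,d)$ and $r\in P_w(x,y)$, both bracketings of $p\otimes q\otimes r$ equal $pcx\,;bqx\,;bdr$.

For interchange, take $p\in P_u(a,b)$, $r\in P_w(b,c)$, $q\in P_v(x,y)$ and $s\in P_t(y,z)$. Applying (1) to the two middle factors gives
$$(p\otimes q);(r\otimes s)=px;bq;ry;cs=(1\otimes\beta_{v,w}\otimes1)^*(px;rx;cq;cs),$$
which is (2).

The two constructions are mutually inverse by (3). Also by (3), a map of enrichments preserves composition and $\otimes$ if and only if it preserves composition and whiskering. So morphisms of enrichments are the monoidal transformations $P_v\to P'_v$, whose direction is reversed in $\mathfrak Z(T)$.

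**Every module occurs.** Let $P$ be a Tambara module, and let $V$ be the symmetric monoidal category of $\mathbb N$-graded sets. Let $C(a\to b)$ be $T(a,b)$ in degree $0$, $P(a,b)$ in degree $1$, and a point in each higher degree. In total degree at most $1$, the operations and axioms come from $T$ and (T1)–(T3). In higher degrees they are trivial. Then $P=F(v)$, where $v$ is a point in degree $1$. ∎

**Varying $T$.** By (3), a lax monoidal $V$-functor $C\to C'$ is the same as a lax monoidal functor $(K,\kappa):T\to T'$ with maps $K:P_v(a,b)\to P'_v(Ka,Kb)$ of the following kind. They are natural in $v$, extend $K$, preserve composition, and satisfy
$$\kappa;K(xp)=(Kx)(Kp);\kappa,\qquad \kappa;K(py)=(Kp)(Ky);\kappa.$$
Monoidal $V$-natural transformations are the monoidal transformations $\theta$ with $Kp;\theta=\theta;K'p$. With these 1-cells and 2-cells, Theorem A is an equivalence of 2-categories.

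## 3. Proof of Theorem B

Day convolution is cocontinuous in each variable, and every functor $T\to\mathrm{Set}$ is a colimit of representables. For $X,Y\in\check T$ this has three consequences.

* **(D1)** $\check T(X,c)=X(c)$, and $\check T(aX,b)=\int^cX(c)\times T(ac,b)$ via $(p,f)\mapsto(a\otimes p);f$. The same holds for $Xa$.
* **(D2)** The maps $p\otimes q:XY\to bd$, for $p:X\to b$ and $q:Y\to d$ with $b,d\in T$, are jointly monic. So are the maps $p\otimes y$, for fixed $y\in T$.
* **(D3)** A lax half-braiding on $X$ given on objects of $T$ extends uniquely to $\check T$. Its invertibility, and compatibility of a morphism with half-braidings, can be tested on $T$.

By (D3), $Z_\ell(T)$ and $Z(T)$ are the full subcategories of $Z_\ell(\check T)$ and $Z(\check T)$ on the representable objects.

For $(X,e)\in Z_\ell(\check T)$, define
$$P_X(a,b)=\check T(aX,b),\qquad xp=x\otimes p,\qquad py=(a\otimes e_y);(p\otimes y).\tag{4}$$
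Axioms (T1)–(T3) follow from the naturality and the two axioms of $e$.

The next proposition is in [Ta] for rigid $T$, and in [PS, §4] for $T$ closed on both sides.

**Proposition 1.** *The functor $X\mapsto P_X$ is a fully faithful strong monoidal functor $Z_\ell(\check T)\to\mathfrak Z(T)$. Its essential image consists of the left regular modules. The half-braiding of $X$ is invertible if and only if $P_X$ is also right regular.*

*Proof.* Under (D1), the map $\lambda$ of $P_X$ is the identity, and $\rho:\check T(Xa,b)\to\check T(aX,b)$ is precomposition with $e_a$. This proves left regularity and the last assertion.

*Full faithfulness.* A module map $\theta:P_Y\to P_X$ restricts at $a=\mathbf 1$ to a morphism $f:X\to Y$ of $\check T$. By left regularity, $\theta(p)=(a\otimes f);p$ for every $p:aY\to b$. For $p:Y\to b$, the equation $\theta(py)=\theta(p)y$ reads
$$(y\otimes f);e^Y_y;(p\otimes y)=e^X_y;(f\otimes y);(p\otimes y).$$
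By (D2) and (D3), $f$ is a morphism of $Z_\ell(\check T)$. Conversely, every such $f$ defines a module map.

*Essential image.* Let $P$ be left regular and put $X=P(\mathbf 1,-)$. Use $\lambda$ to identify $P(a,b)$ with $\check T(aX,b)$. This respects the actions of $T$ and left whiskering.

The map $\rho:\check T(Xy,b)\to\check T(yX,b)$ is natural in $y$ and $b$. So it is precomposition with a natural morphism $e_y:yX\to Xy$. Thus the last formula in (4) holds for $p\in P(\mathbf 1,c)$. By (T1) and (T2) it holds for every $ap;f$, hence for all elements of $P$.

For $p:X\to c$, the equations $p\mathbf 1=p$ and $(px)y=p(xy)$ become
$$e_{\mathbf 1};p=p,\qquad (x\otimes e_y);(e_x\otimes y);(p\otimes xy)=e_{xy};(p\otimes xy).$$
By (D2), $e$ is a lax half-braiding, and so $P\cong P_X$.

*Monoidality.* Define $P_X\diamond P_Y\to P_{XY}$ by $(p,q)\mapsto(p\otimes Y);q$. This is the bijection
$$\int^b\check T(aX,b)\times\check T(bY,c)\cong\check T(aXY,c)$$
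given by cocontinuity of convolution. It is associative and unital, and it preserves left whiskering. It preserves right whiskering because $e^{XY}_y=(e^X_y\otimes Y);(X\otimes e^Y_y)$. ∎

**Lemma 2.** *An oplax functor $(F,\mu):V\to Z_\ell(\check T)$ satisfies (1) if and only if $F(\beta_{v,u});\mu_{u,v}=\mu_{v,u};e^{F(u)}_{F(v)}$ for all $u,v$.*

*Proof.* Put $X=F(u)$ and $Y=F(v)$. For $p:aX\to b$ and $q:cY\to d$, let
$$\Theta=(a\otimes e^X_c\otimes Y);(p\otimes q):acXY\to bd.$$
By (4), $pc\,;bq=(ac\otimes\mu_{u,v});\Theta$. Naturality of $e^X$ with respect to $q$, together with the formula for $e^X_{cY}$, gives
$$aq\,;pd=\big(ac\otimes(\mu_{v,u};e^X_Y)\big);\Theta.$$
So the stated equation implies (1). For the converse, take $a=c=\mathbf 1$ and apply (D2). ∎

The functor $\mathrm{Tr}$ has a left adjoint exactly when each $P_v(\mathbf 1,-)=V(v,\mathrm{Tr}(-))$ is representable. With Proposition 1 and Lemma 2, this proves the opening assertions of Theorem B and part 1.

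**Lemma 3.** *Let $T$ be closed, with counits $\varepsilon:a[a,b]\to b$. A Tambara module $P$ is left regular if and only if all the maps*
$$P(c,[a,b])\to P(ac,b),\qquad p\mapsto ap;\varepsilon,\tag{5}$$
*are bijective. If $T$ is rigid, every Tambara module is left and right regular.*

*Proof.* By Yoneda, $\lambda$ is the map (5) with $c=\mathbf 1$. Conversely, if $P$ is left regular, then $\lambda$ identifies (5) with the map of coends induced by the bijections $T(cd,[a,b])\cong T(acd,b)$.

If $T$ is rigid, take $[a,b]=a^*b$. By (T2), (T3) and the zigzag identities, $p\mapsto(\mathrm{coev}_a\otimes c);a^*p$ is inverse to (5), as in [PS, §3]. The mirror argument with the other dual gives right regularity. ∎

Bijectivity of (5) for all the modules $P_v$ says exactly that $[a,-]$ is a right $V$-adjoint of $a\otimes-$. So an enrichment of a closed category is closed if and only if it is left regular. In that case $P_v(a,b)\cong\check T(F(v),[a,b])$, so representability in $v$ need only be checked for $a=\mathbf 1$. Parts 2 and 3 now follow from part 1 and Theorem A.

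**Proof of part 4.** Let $T$ be a small strict model of the finite-dimensional vector spaces graded by the monoid $\{1,z\}$ with $z^2=z$. It is symmetric. It is closed, because linear functors between finite semisimple categories have adjoints.

Let $e_a:a\to a$ be the projection onto the component $a_1$ of degree $1$. Since $(ab)_1=a_1\otimes b_1$, the pair $X=(\mathbf 1,e)$ lies in $Z_\ell(T)$. It does not lie in $Z(T)$, because $e$ vanishes on the line of degree $z$. We have $XX=X$, and the lax braidings among $\mathbf 1$ and $X$ are identities.

Take $V=T$ and
$$F(v)=(v_1\otimes_k\mathbf 1)\oplus(v_z\otimes_kX).$$
This is a braided strong monoidal functor $V\to Z_\ell(T)$, and its composite to $T$ has a right adjoint. By part 3 it defines a closed enrichment $C$ for which $\mathrm{Tr}$ has a left adjoint. It is tensored, since
$$V(w,C(aF(v)\to b))\cong T(aF(vw),b)\cong V(vw,C(a\to b)).$$

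By Proposition 1, $C$ is not right regular. Right regularity is invariant under $V$-monoidal equivalence. So $C$ is not equivalent to any category classified by a functor into a Drinfeld centre $Z(T')$.

For $V=\mathrm{sVec}$, send the even line to $\mathbf 1$ and the odd line to $X$, and put $\mu_{\rm odd,odd}=0$. This is a normal braided oplax functor. Its enrichment is again closed, has the required adjoint, and is not right regular. ∎

**A rigid example without the adjoint.** Let $T$ be a non-semisimple finite tensor category. Let $C(a\to b)\in\mathrm{sVec}$ have even part $\mathrm{Hom}(a,b)$ and odd part $\mathrm{Ext}^1(a,b)$, with products of two odd elements equal to zero. This is a rigid enrichment of $T$. The functor $\mathrm{Ext}^1(\mathbf 1,-)$ is nonzero and vanishes on injectives, so it is not representable. Thus part 2 covers $C$, while the earlier correspondences do not.

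## 4. Proof of Theorem C

We use two known results.

**Fact I** ([CSZ, main theorem]; [DMNO, Proposition 2.7]). An algebra in a finite tensor category with no nonzero nilpotent ideal is exact. In a fusion category over $k$, its category of modules is therefore semisimple, and it is separable.

**Fact II** ([DNO, Theorem 3.6]). Let $V_1,V_2$ be braided fusion categories. The connected étale algebras in $V_1\boxtimes V_2$ are exactly the following. Choose connected étale algebras $A_i\in V_i$, fusion subcategories $W_i\subset(V_i)^0_{A_i}$, and a braided equivalence $W_1^{\rm rev}\simeq W_2$. Transport the canonical algebra of $W_1\boxtimes W_1^{\rm rev}$ to $W_1\boxtimes W_2$, and forget the module structures. Here the canonical algebra represents $w\boxtimes w'\mapsto W_1(ww',\mathbf 1)$, with multiplication given by tensoring pairings.

### 4.1. Oplax functors as algebras

Let $V$ be a braided fusion category, and let $B$ be any braided tensor category, with braiding $c$. Let $B^\circ$ be $B^{op}$ with the same tensor product. Its braiding $xy\to yx$ is the morphism $c_{x,y}^{-1}$ of $B$.

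Put $D=V\boxtimes B^\circ$. Its objects are the sums $X=\bigoplus_vv\boxtimes X_v$ over the simple objects $v$ of $V$. We regard $V$ and $B^\circ$ as subcategories of $D$. The functor $X\mapsto X_{\mathbf 1}$ is exact, and for $y\in B^\circ$ we have
$$D(y,X)=B^\circ(y,X_{\mathbf 1}),\qquad (yX)_{\mathbf 1}=yX_{\mathbf 1}.$$

**Lemma 4.** *The assignment $F\mapsto L(F)=\bigoplus_vv\boxtimes F(v)$ is an anti-equivalence from linear normal braided oplax functors $V\to B$ to commutative algebras $L\in D$ whose unit induces $\mathbf 1\cong L_{\mathbf 1}$.*

*Proof.* Linear functors on $V$, and natural transformations between them, are freely determined on simple objects. We have $D(v\boxtimes y,L)=B(F(v),y)$. Hence
$$D(LL,L)=\bigoplus_{u,v}B(F(uv),F(u)F(v)),\qquad D(\mathbf 1,L)=B(F(\mathbf 1),\mathbf 1).$$
Under these identifications the algebra axioms are the oplax axioms. Commutativity reads $F(\beta_{u,v});\mu_{v,u};c_{F(u),F(v)}^{-1}=\mu_{u,v}$, which is the braided condition. ∎

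Fix such an algebra $L$. Modules are right modules, and $D$ acts on them from the left.

The unit object is simple, so a right ideal $I$ is proper if and only if $I_{\mathbf 1}=0$. Hence the sum $J$ of all proper right ideals has $J_{\mathbf 1}=0$, and it is the unique maximal right ideal. It is two-sided by commutativity. Put $S=L/J$.

### 4.2. Nilpotence

**Lemma 5.** *If $X$ is a simple $L$-module and $v\in V$, then $vX$ is a semisimple $L$-module.*

*Proof.* Let $M$ be the category of subquotients of the modules $vX$, for $v\in V$. It is a locally finite $V$-module category. Each of its objects is a subquotient of a finite direct sum of copies of the single object $\bigoplus_{v\text{ simple}}vX$. So $M$ is a finite abelian category [Del, Proposition 2.14]. Hence $M\simeq V_R$ as a module category, for some algebra $R\in V$ [EGNO, §7.10].

Let $I$ be the greatest nilpotent ideal of $R$. It annihilates the simple module $X$, hence also $vX$. By Fact I, every $R/I$-module is semisimple. ∎

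**Lemma 6.** *The ideal $J$ is nilpotent.*

*Proof.* Let $X$ be a simple $L$-module. Choose $v$ with $(vX)_{\mathbf 1}\neq0$. By Lemma 5, $vX$ has a simple direct summand $Y$ with $Y_{\mathbf 1}\ne0$.

Then $Y$ is generated by $Y_{\mathbf 1}$, so the submodule $Y\cdot J$ is a quotient of $Y_{\mathbf 1}\otimes J$. Therefore $(Y\cdot J)_{\mathbf 1}=0$. Thus $Y\cdot J\neq Y$, and so $Y\cdot J=0$.

The projection $vX\to Y$ transposes to a nonzero module map $X\to v^*Y$, which is injective. Hence $X\cdot J=0$. So $J$ annihilates every composition factor of the finite-length module $L$, and it is nilpotent. ∎

### 4.3. The quotient is standard

**Lemma 7.** *There is a fusion subcategory $B_0\subset B^\circ$ with $S\in V\boxtimes B_0$.*

*Proof.* Consider the pairing $SS\to S\to S_{\mathbf 1}=\mathbf 1$. Its left radical is a proper right ideal of $S$, so it is zero. By commutativity its right radical is zero too. Thus it gives perfect pairings
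$$S_v\otimes S_{v^*}\to\mathbf 1\qquad(v\text{ simple}).\tag{6}$$

Let $B_0$ consist of those $y\in B^\circ$ for which the module $yS$ is a direct summand of $vS$ for some $v\in V$. The modules $vS$ are semisimple by Lemma 5. The functor $y\mapsto yS$ is exact. It is fully faithful, since
$$\mathrm{Hom}_S(yS,y'S)=D(y,y'S)=B^\circ(y,y').$$
It follows that $B_0$ is closed under direct sums and subquotients, and that it is semisimple.

It contains $\mathbf 1$ and is closed under tensor products. Indeed, suppose $yS$ and $y'S$ are summands of $vS$ and $v'S$. Then $yy'S$ is a summand of $yv'S\cong v'yS$, hence of $v'vS$.

Next let $y=S_{v^*}$ with $v$ simple. The copairing $\mathbf 1\to yS_v$ of (6) gives a map $v\to yS$, hence a module map $vS\to yS$. On $\mathbf 1$-components this is a map $S_{v^*}\to y$, which is an isomorphism by the zigzag identity. Since $y$ generates $yS$, the module map is surjective. It splits because $vS$ is semisimple. So all components of $S$ lie in $B_0$.

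Conversely, every $y\in B_0$ is a summand of some $(vS)_{\mathbf 1}$, which is a direct sum of components of $S$. Thus $B_0$ has finitely many simple objects, and by (6) it is closed under duals. ∎

**Lemma 8.** *The algebra $S$ is isomorphic to $L(F')$ for a standard functor $F'$. Conversely, the algebra of a standard functor has no nonzero proper ideals.*

*Proof.* We first translate Fact II. Under Lemma 4, the canonical algebra of $W\boxtimes W^{\rm rev}$ corresponds to a braided oplax functor $W\to(W^{\rm rev})^\circ$. This functor is duality, so it is an equivalence. It is strong because a tensor product of perfect pairings is perfect. Use it to identify $W^{\rm rev}$ with $W^\circ$. The canonical algebra then becomes $L(\mathrm{id}_W)$.

The image of $L(\mathrm{id}_W)$ under $U\boxtimes\varphi^\circ$ is $\bigoplus_wU(w)\boxtimes\varphi(w)$. It represents
$$v\boxtimes\varphi(w)\longmapsto V(v,Uw)=W(U^Lv,w),$$
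with multiplication induced by the lax structure of $U$. The oplax structure of $U^L$ is the mate of that lax structure. So this image is the algebra of the standard functor $v\mapsto\varphi(U^Lv)$. Hence the algebras of standard functors are exactly the algebras of Fact II with $V_1=V$, with $V_2$ a fusion subcategory of $B^\circ$, and with $A_2=\mathbf 1$.

By Lemma 7 and Fact I, $S$ is a connected étale algebra in $V\boxtimes B_0$. In its description by Fact II we have $A_2\subset S_{\mathbf 1}=\mathbf 1$. So $S$ is standard.

Conversely, a standard algebra is connected étale in a fusion subcategory of $D$. As a module over itself it is semisimple with endomorphism ring $k$, hence simple. ∎

### 4.4. The splitting

The next lemma is of Wedderburn–Malcev type. Since $D$ need not be semisimple, we cannot start from a splitting of the underlying objects. We use instead the bimodule of differentials, as in [CQ]. Formulas with elements abbreviate the evident morphisms of $D$.

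**Lemma 9.** *Let $\pi:E\to S$ be a surjection of algebras in $D$. Suppose $S$ is separable, and $I=\ker\pi$ is nilpotent with $I_{\mathbf 1}=0$. Then $\pi$ has exactly one algebra section.*

*Proof.* First suppose $I^2=0$, so that $I$ is an $S$-bimodule. Let $\Omega=\ker(S\otimes S\to S)$. By separability there is a bimodule retraction $r:S\otimes S\to\Omega$.

Let $K$ be the kernel of $S\otimes E\to S$, $s\otimes l\mapsto s\pi(l)$. It is an $S$–$E$-bimodule with $K/(S\otimes I)=\Omega$. It is also the image of the idempotent
$$s\otimes l\mapsto s\otimes l-s\pi(l)\otimes1.$$
So $K\cdot I$ is the image of the map $S\otimes E\otimes I\to S\otimes I$ given by $s\otimes l\otimes n\mapsto s\otimes ln-s\pi(l)\otimes n$. Hence $(S\otimes I)/(K\cdot I)=S\otimes_EI=I$. We obtain an exact sequence of $S$-bimodules
$$0\to I\to K/(K\cdot I)\to\Omega\to0.\tag{7}$$

Bimodule maps out of $S\otimes S$ are the same as morphisms out of $\mathbf 1$. Since $I_{\mathbf 1}=0$, the surjection in (7) is an isomorphism on $\mathbf 1$-components. So $r$ lifts to $K/(K\cdot I)$. Restricting the lift to $\Omega$ splits (7).

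The map $E\to K/(K\cdot I)$, $l\mapsto1\otimes l-\pi(l)\otimes1$, is a derivation. Composing it with a bimodule retraction onto $I$ gives a derivation $d:E\to I$ with $d|_I=\mathrm{id}$. Since $I^2=0$, the map $\mathrm{id}-d$ is an algebra endomorphism of $E$. It kills $I$ and induces a section of $\pi$.

Two sections differ by a derivation $S\to I$, that is, by a bimodule map $\Omega\to I$. Its composite with $r$ corresponds to a morphism $\mathbf 1\to I$, which must be zero. So the section is unique.

For general $I$, let $\sigma$ be the unique section of $E/I^2\to S$, and let $E'\subset E$ be the preimage of $\sigma(S)$. The sections of $\pi$ are exactly the sections of $E'\to S$. The kernel of this map is $I^2$, so induction on the nilpotency index finishes the proof. ∎

### 4.5. Conclusion of the proof

Take $B=Z(T)$. By Theorem B, $C$ is classified by a normal braided oplax functor $F:V\to B$. This functor is linear because $\mathrm{Tr}$ is. Put $L=L(F)$.

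A decomposition of $C$ into an enrichment of $T$ and an ideal is the same as an idempotent endomorphism of $C$ in $\mathrm{Enr}_V(T)$. By Theorems A and B and Lemma 4, this is the same as a decomposition $L=L'\oplus J'$ into a subalgebra and an ideal.

By Lemma 8, $L'$ is standard if and only if $J'$ is the maximal ideal $J$. By Lemmas 6 and 9, $J$ has exactly one complementary subalgebra. This proves existence and uniqueness.

Write $F=F_S\oplus F_J$ accordingly. The elements of $N(a\to b)$ of degree $v$ form the space $T(aF_J(v),b)$. A composite of $n$ such elements factors through the iterated oplax structure map
$$F(v_1\cdots v_n)\to F_J(v_1)\cdots F_J(v_n).$$
This map vanishes when $J^n=0$. By (3), tensor products of $n$ elements of $N$ vanish as well. So $N$ is nilpotent.

If $N=0$ and $W=V_A$, then $U^L$ is the free module functor, so $F$ is strong.

Conversely, suppose $F$ is strong. Then it preserves duals, so the pairing $LL\to L_{\mathbf 1}=\mathbf 1$ is perfect. The ideal $J$ lies in its radical, so $J=0$. Now $U^L$ and the free module functor $V\to V_A$ are both tensor functors, so both preserve Frobenius–Perron dimensions. The summand $U^L(v)$ of $vA$ is therefore all of $vA$. Every $A$-module is a summand of a free one, so $W=V_A$. ∎

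### Examples

Both parts of the decomposition can be nontrivial.

Let $V=SU(2)_4$ and $A=[0]\oplus[4]$. Let $T=W=V_A^0$, with simple objects $\mathbf 1,g,g^2$, and let $\varphi:W\to Z(W)$ be the canonical embedding. The standard functor sends $[0]$ and $[4]$ to $\mathbf 1$, sends $[2]$ to $g\oplus g^2$, and kills $[1]$ and $[3]$. It is not strong. Its right adjoint sends $\mathbf 1$ to $A$, so that is not strong either. It is thus "genuinely oplax" in the sense of [MP, §1.1].

For $V=\mathrm{Vec}_{\mathbb Z/n}$ with the trivial braiding and $T=\mathrm{Vec}$, every finite-dimensional commutative non-unital $\mathbb Z$-graded algebra concentrated in degrees $1,\dots,n-1$ occurs as $J$. We do not attempt to classify the nilpotent parts further.

## References

* [CQ] J. Cuntz, D. Quillen, *Algebra extensions and nonsingularity*, J. Amer. Math. Soc. 8 (1995).
* [CSZ] K. Coulembier, M. Stroiński, T. Zorman, *Simple algebras and exact module categories*, arXiv:2501.06629.
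* [De] Z. Dell, *A characterization of braided enriched monoidal categories*, arXiv:2104.07747.
* [Del] P. Deligne, *Catégories tannakiennes*, The Grothendieck Festschrift II, Birkhäuser, 1990.
* [DMNO] A. Davydov, M. Müger, D. Nikshych, V. Ostrik, *The Witt group of non-degenerate braided fusion categories*, J. reine angew. Math. 677 (2013).
* [DNO] A. Davydov, D. Nikshych, V. Ostrik, *On the structure of the Witt group of braided fusion categories*, Selecta Math. 19 (2013); arXiv:1109.5558.
* [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.
* [GL] R. Garner, I. López Franco, *Commutativity*, J. Pure Appl. Algebra 220 (2016).
* [KYZZ] L. Kong, W. Yuan, Z.-H. Zhang, H. Zheng, *Enriched monoidal categories I: centers*, Quantum Topol. 16 (2025).
* [MP] S. Morrison, D. Penneys, *Monoidal categories enriched in braided monoidal categories*, IMRN 2019, no. 11; arXiv:1701.00567.
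* [MPP] S. Morrison, D. Penneys, J. Plavnik, *Completion for braided enriched monoidal categories*, arXiv:1809.09782.
* [PS] C. Pastro, R. Street, *Doubles for monoidal categories*, Theory Appl. Categ. 21 (2008); arXiv:0711.1859.
* [RZ] D. Reutter, M. Zetto, *Enriched ∞-categories as marked module categories*, arXiv:2501.07697.
* [Ta] D. Tambara, *Distributors on a tensor category*, Hokkaido Math. J. 35 (2006).
* [Wo] R. J. Wood, *Indicial methods for relative categories*, Ph.D. thesis, Dalhousie University, 1976.
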